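\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{On minimal ramification beyond semiabelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semiabelian $p$-groups of rank $d$ are known to be Galois groups over $\Q$ with only $d$ ramified primes. For odd $p$ we prove this for a strictly larger family, which contains all sufficiently large direct powers of every $p$-group. We also show that every $p$-group of odd order, rank $d$ and class $c\geq 2$ can be realized with $d+O(c\log(cd))$ ramified primes, and also with fewer than $(d+1)\lceil\log_2c\rceil$. For groups of class $3$, $d+1$ primes suffice.
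\end{abstract}

\maketitle

\section{Introduction}

For a finite nilpotent group $G$, let $d(G)$ be its rank, i.e.\ the least size of a generating set, and let $\ram(G)$ be the least number of primes that ramify in a tame $G$-extension of $\Q$. The inertia groups of such an extension are cyclic and generate $G$, so $\ram(G)\geq d(G)$. The minimal ramification problem asks whether equality always holds (see \cite{BM}, \cite{P}).

Neftin \cite{N} proved that every semiabelian $p$-group is a rank preserving quotient of an iterated wreath product of abelian $p$-groups. Together with the work of Kisilevsky and Sonn \cite{KS}, this gives $\ram(G)=d(G)$ for these groups. Kisilevsky, Neftin and Sonn \cite{KNS} extended the equality to nilpotent semiabelian groups. For a general $p$-group of odd order and class $c$, with lower central series $G=\gamma_1\geq\gamma_2\geq\cdots$, Plans \cite{P} proved
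\begin{equation}\label{plans.equ}
\ram(G)\leq d(G)+\sum_{n=2}^{c-1}d(\gamma_n/\gamma_{n+1}).
\end{equation}
Nomura \cite{No} refined this bound and settled the $3$-groups of order at most $3^5$. See \cite{MU} and \cite{R} for bounds of the same type for nilpotent and solvable groups. For fixed $c\geq3$, the sum in (\ref{plans.equ}) can be of the order of $d(G)^{c-1}$.

To go beyond wreath products we use the following condition on generators. Commutators are left-normed.

\begin{defn}\label{robust.def}
Let $g_1,\ldots,g_k$ generate a finite nilpotent group $G$. Let $W_{j,n}$ be the subgroup generated by $\gamma_{n+1}$ and the commutators $[g_{a_1},\ldots,g_{a_n}]$ in which $a_1,\ldots,a_n$ are distinct and different from $j$. The tuple $(g_1,\ldots,g_k)$ is {\it robust} if $\gamma_n\subseteq C_G(g_j)W_{j,n}$ for all $j$ and $n$.
\end{defn}

\begin{thm}\label{main.thm}
If a nilpotent group $G$ of odd order has a robust $k$-tuple, then $\ram(G)\leq k$.
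\end{thm}

Short robust tuples always exist, and we deduce:

\begin{thm}\label{bounds.thm}
Let $p$ be odd and let $G$ be a $p$-group of rank $d$ and class $c\geq2$.
\begin{enumerate}
\item If there is a linear code over $\F_p$ of length $k$, dimension $d$ and minimum distance at least $c-1$, then $\ram(G)\leq k$. In particular,
$$\ram(G)\leq\begin{cases} d+1&\text{if }c=3,\\ d+c-2&\text{if }p\geq d+c-3,\\ d+\lceil 2c\log_p(pcd)\rceil&\text{in all cases.}\end{cases}$$
\item Suppose $d(\gamma_n/\gamma_{n+1})\leq s$ for $2\leq n<c$, where $s\geq0$. If $k\geq d$ and $k\geq s+c\log_p(pk)$, then $\ram(G)\leq k$. In particular, $\ram(G)=d$ whenever $d\geq s+c\log_p(pd)$.
\item $\ram(G^r)=d(G^r)$ for all sufficiently large $r$, and for all $r\geq3$ if $c=3$.
\end{enumerate}
\end{thm}

Thus $\ram(G)/d(G)\ra1$ as $d(G)\ra\infty$, uniformly over odd order $p$-groups of bounded class. When the class is large compared with the rank, a second bound is better.

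\begin{thm}\label{derived.thm}
Let $G$ be a non-abelian nilpotent group of odd order, rank $d$ and class $c$, and let $\ell$ be the derived length of $G/Z(G)$. Then
$$\ram(G)\leq(d+1)\ell-1\leq(d+1)\lceil\log_2c\rceil-1.$$
\end{thm}

The family of groups for which we obtain equality is the following.

\begin{defn}
Let $\mR_p$ be the smallest family of $p$-groups such that:
\begin{enumerate}
\item every $p$-group $G$ with a robust $d(G)$-tuple, including $\{1\}$, is in $\mR_p$,
\item if $G\in\mR_p$ and $C$ is a cyclic $p$-group, then the standard wreath product $C\wr G$ is in $\mR_p$,
\item if $G\in\mR_p$, then every quotient of $G$ of the same rank is in $\mR_p$.
\end{enumerate}
\end{defn}

\begin{cor}\label{family.cor}
Let $p$ be odd. Then $\ram(G)=d(G)$ for all $G\in\mR_p$, and $\mR_p$ strictly contains the family of semiabelian $p$-groups.
\end{cor}

We do not prove $\ram(G)=d(G)$ for all $p$-groups, and we do not treat $p=2$. The method prescribes those terms of the relations of a tame Galois group in which no prime is repeated. The remaining terms resemble the spins of \cite{FIMR}. We have no control over them, and robustness is what allows us to cancel them.

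The terms that we prescribe are arithmetic analogues of Milnor's link homotopy invariants (\cite{Mi}, \cite{Mo}). Choosing many primes first and cancelling an uncontrolled obstruction afterwards goes back to Shafarevich (see \cite[Chapter IX]{NSW}). Pigeonhole arguments for this purpose appear in \cite{Neu} and \cite{KLR}, and Smith \cite{Sm} isolates multilinear terms on grids of primes.

\section{Properties of Frobenius words}

Fix an odd integer $m>1$ and an integer $c\geq1$. Let $\mV$ be the class of finite groups that are nilpotent of class at most $c$ and have exponent dividing $m$. Throughout, $S$ denotes a finite set of primes congruent to $1$ modulo $m$.

A {\it marking} of $q\in S$ consists of a decomposition group $D_q\leq G_\Q$, an inertia element $\tau_q\in D_q$ that generates tame inertia, and a lift $\sigma_q\in D_q$ of Frobenius. The tame relation is $\sigma_q\tau_q\sigma_q^{-1}=\tau_q^q$. Hence homomorphisms from $D_q$ to a group $E\in\mV$ correspond to commuting pairs in $E$, the images of $\tau_q$ and $\sigma_q$.

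Let $\Gamma_S$ be the Galois group of the compositum of all extensions of $\Q$ that are unramified outside $S$ and have group in $\mV$. These extensions are tame. By Minkowski's theorem and nilpotency the $\tau_q$ generate $\Gamma_S$, so $\Gamma_S\in\mV$. Let $F_S$ be the discrete free group on letters $x_q$, $q\in S$.

\begin{defn}
Elements $y_q\in F_S$, $q\in S$, are {\it Frobenius words} for $S$ if, for some markings, the epimorphism $\pi:F_S\ra\Gamma_S$, $x_q\mapsto\tau_q$, sends each $y_q$ to $\sigma_q$.
\end{defn}

We may multiply $y_q$ on the right by any power of $x_q$. If $S'\subseteq S$, then setting $x_q=1$ for $q\notin S'$ gives Frobenius words for $S'$.

The first lemma is a form of Koch's presentation \cite[\S11.4]{Ko}. Its proof is the argument of Scholz and Reichardt.

\begin{lem}\label{koch.lem}
Let $(y_q)$ be Frobenius words for $S$, let $G\in\mV$, and let $\varphi:F_S\ra G$ be a homomorphism with $[\varphi(x_q),\varphi(y_q)]=1$ for all $q\in S$. Then $\varphi$ factors through $\pi$. In particular, if $\varphi$ is onto then $\ram(G)\leq|S|$.
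\end{lem}

\begin{proof}
We use induction on $|G|$. Let $Z\leq G$ be central of prime order. Modulo $Z$, the map $\varphi$ comes from a homomorphism $\rho:G_\Q\ra G/Z$. At $q\in S$, lift $\rho|_{D_q}$ to $G$ by $\tau_q\mapsto\varphi(x_q)$, $\sigma_q\mapsto\varphi(y_q)$. At every other place choose an unramified lift. Since $H^2(G_\Q,Z)$ injects into the product of its localizations, $\rho$ has a global lift. After a twist by a Dirichlet character with values in $Z$, this lift agrees with the chosen local lifts on all inertia groups (see \cite[\S2.1]{Se}). It then factors through $\Gamma_S$ and sends $\tau_q$ to $\varphi(x_q)$.
\end{proof}

Next we solve an abelian embedding problem with one new prime. The case of a wreath product is the step used in \cite{KS}, and the use of duality follows \cite{Neu}.

\begin{lem}\label{step.lem}
Let $E\in\mV$ and let $x,w\in E$ commute. Assume that the normal closure $M$ of $x$ is abelian. Let $\rho:G_\Q\ra E/M$ be an epimorphism unramified outside $S$, and for $q\in S$ let $a_q,b_q\in E$ be commuting lifts of $\rho(\tau_q),\rho(\sigma_q)$. Then there are a marked prime $l\notin S$, $l\equiv1\pmod m$, and an epimorphism $\widetilde\rho:G_\Q\ra E$ lifting $\rho$ and unramified outside $S\cup\{l\}$, such that, after conjugating the markings of $S$,
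$$\widetilde\rho(\tau_q)=a_q,\quad\widetilde\rho(\sigma_q)=b_q\quad(q\in S),\qquad\widetilde\rho(\tau_l)=x,\quad\widetilde\rho(\sigma_l)\in wM.$$
\end{lem}

\begin{proof}
Let $K$ be the fixed field of $\ker\rho$, and put $K'=K(\mu_m)$ and $M'=\Hom(M,\mu_m)$. We use local duality and Poitou--Tate duality \cite[\S7.2, \S8.6]{NSW}.

(1) {\it A first lift.} The field $K\cap\Q(\mu_m)$ is unramified over $\Q$, so $\Gal(K'/\Q)=E/M\times(\Z/m)^\times$. The central element $(1,-1)$ acts on $M'$ by inversion. Hence $H^1(\Gal(K'/\Q),M')$ is killed by $2$, and it vanishes because $m$ is odd. Therefore restriction is injective:
\begin{equation}\label{res.equ}
H^1(G_\Q,M')\hookrightarrow\Hom(G_{K'},M').
\end{equation}
By Chebotarev's theorem, a class in $H^1(G_\Q,M')$ that is locally trivial everywhere is zero. By duality the same holds in $H^2(G_\Q,M)$. Now $\rho$ has a local lift $\rho_v$ at each place $v$: for $v\in S$ take the one given by $(a_v,b_v)$, and otherwise take an unramified one. So the obstruction in $H^2(G_\Q,M)$ vanishes, and $\rho$ has a lift $\rho_1:G_\Q\ra E$.

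(2) {\it The new prime.} Let $\Sigma$ be a finite set of places containing $S$, $\infty$, the divisors of $m$ and the primes ramified in $\rho_1$. For $v\in\Sigma$ write $\rho_v=z_v\rho_1|_{D_v}$, with a cocycle $z_v:D_v\ra M$. Let $B=H^1(G_\Sigma,M')$, where $G_\Sigma$ is the maximal quotient of $G_\Q$ unramified outside $\Sigma$. The group $B$ is finite. Define $\lambda\in B^*:=\Hom(B,\frac1m\Z/\Z)$ by
$$\lambda(f)=\sum_{v\in\Sigma}\langle z_v,f\rangle_v.$$
Fix an isomorphism of groups $\mu_m\cong\frac1m\Z/\Z$. If $\gamma\in G_\Q$ fixes $x$ and $\mu_m$, then $\theta_\gamma(f):=f(\gamma)(x)$ does not depend on the cocycle representing $f$. The map $\gamma\mapsto\theta_\gamma\in B^*$ is a homomorphism on the group of such $\gamma$.

We claim that it maps $G_{K'}$ onto $B^*$. Suppose that $f(\gamma)$ kills $x$ for all $\gamma\in G_{K'}$. Since $f|_{G_{K'}}$ is $G_\Q$-equivariant, each $f(\gamma)$ kills all conjugates of $x$, and hence $M$. So $f=0$ by (\ref{res.equ}), which proves the claim.

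Consequently there is a $\gamma$ with image $(wM,1)$ in $\Gal(K'/\Q)$ and $\theta_\gamma=-\lambda$. By Chebotarev's theorem there is a prime $l\notin\Sigma$ with a Frobenius element $\sigma_l$ that agrees with $\gamma$ on the extension of $K'$ cut out by $B$. Then $l\equiv1\pmod m$, the group $D_l$ fixes $x$, and $\theta_{\sigma_l}=-\lambda$.

(3) {\it Twisting.} Let $\chi:D_l\ra\Z/m$ be a character that is onto on inertia, and put $z_l=x^\chi$. Pairing with $\chi$ is an isomorphism from the unramified subgroup of $H^1(\Q_l,\mu_m)$ to $\frac1m\Z/\Z$, and so is evaluation at $\sigma_l$. After multiplying $\chi$ by a unit we therefore have $\langle z_l,f\rangle_l=\theta_{\sigma_l}(f)$ for all $f\in B$. Choose $\tau_l$ with $\chi(\tau_l)=1$. We obtain
$$\sum_{v\in\Sigma\cup\{l\}}\langle z_v,f\rangle_v=0\qquad(f\in B).$$
By Poitou--Tate duality, the images of $H^1(G_{\Sigma\cup\{l\}},M)$ and $H^1(G_{\Sigma\cup\{l\}},M')$ in the sums of the local groups over $\Sigma\cup\{l\}$ are exact annihilators. So are the two unramified subgroups at $l$. Hence there is a $z\in H^1(G_{\Sigma\cup\{l\}},M)$ that restricts to the class of $z_v$ for $v\in\Sigma$ and differs from $z_l$ by an unramified class.

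Put $\widetilde\rho=z\rho_1$. At $v\in\Sigma$ it is $M$-conjugate to $\rho_v$, so it is unramified outside $S\cup\{l\}$. Also $\widetilde\rho(\tau_l)=x$. Its image maps onto $E/M$ and contains $x$, so it is $E$. Since $\widetilde\rho$ is onto, the $M$-conjugations at $q\in S$ can be absorbed into the markings.
\end{proof}

Iterating the lemma, we can prescribe Frobenius words up to terms in which a new prime is repeated.

\begin{prop}\label{words.prop}
Let $(y_q)$ be Frobenius words for $S$, let $I$ be a finite set of new indices, and put $F=F_{S\cup I}$. For $i\in I$ let $N_i$ be the normal closure of $x_i$ in $F$, and let $D=\prod_{i\in I}[N_i,N_i]$. Let $w_s\in F$, $s\in S\cup I$, be any words such that, for $q\in S$, setting all $x_i=1$ $(i\in I)$ turns $w_q$ into $y_q$. Then $I$ can be identified with a set of primes congruent to $1$ modulo $m$, disjoint from $S$, so that $S\cup I$ has Frobenius words
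$$y'_q\in w_qD\quad(q\in S),\qquad y'_i\in w_iN_iD\quad(i\in I).$$
\end{prop}

\begin{proof}
Let $H$ be the largest quotient of $F$ in $\mV$ in which $D$ and all $[x_s,w_s]$ are trivial. Write $I=\{1,\ldots,r\}$, and let $H_t$ be the quotient of $H$ by the $N_i$ with $i>t$. Then $H_0$ is the largest quotient of $F_S$ in $\mV$ in which all $[x_q,y_q]$ are trivial, so $H_0=\Gamma_S$ by Lemma \ref{koch.lem}.

Suppose that $1,\ldots,t$ have been identified with primes, and that there is an epimorphism $G_\Q\ra H_t$, unramified outside $S\cup\{1,\ldots,t\}$, with
$$\tau_s\mapsto x_s,\qquad\sigma_s\mapsto w_su_s\qquad(s\in S\cup\{1,\ldots,t\}),$$
where $u_q=1$ for $q\in S$ and $u_i\in N_i$ for $i\in I$. The image of each $N_i$ in $H$ is abelian, so $x_s$ commutes with $w_su_s$ in $H_{t+1}$. Lemma \ref{step.lem}, with $E=H_{t+1}$, $x=x_{t+1}$ and $w=w_{t+1}$, gives the same statement for $t+1$. For $t=r$ we obtain an epimorphism $\Gamma_{S\cup I}\ra H$ of this form.

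Let $R$ and $R'$ be the kernels of $F\ra\Gamma_{S\cup I}$ and $F\ra H$. Then $RD\subseteq R'$. Any word representing $\sigma_s$ in $\Gamma_{S\cup I}$ has the form $w_su_sr_s$ with $r_s\in R'$. In $Q=F/RD$, the element $x_s$ commutes with $w_su_sr_s$ and with $u_s$. Hence $[x_s,w_s]\in[R'/RD,Q]$. But these commutators normally generate $R'/RD$, because $Q\in\mV$. As $Q$ is nilpotent, it follows that $R'=RD$. Multiplying the word $w_su_sr_s$ by an element of $R$, we may thus assume $r_s\in D$.
\end{proof}

\section{Robust tuples}

The condition in Definition \ref{robust.def} always holds for $n=1$, and also for $n$ at least the class of $G$. It survives reordering the tuple, inverting entries, and appending the entry $1$. Robust tuples of equal length in the Sylow subgroups of a nilpotent group combine to a robust tuple of that group. So it suffices to construct them in $p$-groups.

In this section $p$ is odd and $G$ is a $p$-group of rank $d$ and class $c\geq2$. Put $V_n=\gamma_n/\gamma_n^p\gamma_{n+1}$ and $V=V_1$. Commutators induce a multilinear map $V^n\ra V_n$ whose image spans $V_n$. For $n\geq2$ this map vanishes when its first two arguments are equal. We have $W_{j,n}=\gamma_n$ as soon as the commutators defining $W_{j,n}$ span $V_n$.

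\begin{prop}\label{code.prop}
If there is a linear code over $\F_p$ of length $k$, dimension $d$ and minimum distance at least $c-1$, then $G$ has a robust $k$-tuple.
\end{prop}

\begin{proof}
View the columns $v_1,\ldots,v_k$ of a generator matrix as elements of $V\cong\F_p^d$, and lift them to $g_1,\ldots,g_k\in G$. By the distance assumption, the $v_a$ still span $V$ after any $c-2$ of them are removed.

Fix $j$ and $2\leq n<c$, and consider $[u_1,\ldots,u_n]$ with $u_i\in V$. Expand $u_n,u_{n-1},\ldots,u_3$ successively in terms of the $v_a$. In each term avoid the index $j$ and the indices already used in that term. Then expand $u_1$ and $u_2$, avoiding $j$ and the $n-2$ indices used. This is possible since $n-1\leq c-2$. The terms in which $u_1$ and $u_2$ receive the same index vanish. All other terms have distinct indices different from $j$, so $W_{j,n}=\gamma_n$.
\end{proof}

\begin{prop}\label{width.prop}
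Let $s\geq0$ and suppose $\dim V_n\leq s$ for $2\leq n<c$. If $k\geq d$ and $k\geq s+c\log_p(pk)$, then $G$ has a robust $k$-tuple.
\end{prop}

\begin{proof}
Choose $g_1,\ldots,g_k\in G$ uniformly and independently. Since $V$ has fewer than $p^d/2$ hyperplanes, they fail to generate $G$ with probability less than $1/2$.

Fix $j$, an integer $2\leq n<c$, and a non-zero functional on $V_n$. Let $\omega\neq0$ be the resulting $n$-linear form on $V$. Go through the indices $a\neq j$ in order, keeping a list $a_1,\ldots,a_e$, initially empty, with $\omega(g_{a_1},\ldots,g_{a_e},\cdot,\ldots,\cdot)\neq0$. Append $a$ whenever this property is preserved. While $e<n$, each attempt fails with conditional probability at most $1/p$. If the list never reaches length $n$, then at least $k-n$ of the $k-1$ attempts fail. This has probability at most
$$\binom{k-1}{n-1}p^{n-k}\leq k^{n-1}p^{n-k}.$$
There are $k$ choices of $j$, and fewer than $p^s/2$ functionals up to scalars. So the probability that $W_{j,n}\neq\gamma_n$ for some $j$ and some $2\leq n<c$ is at most
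$$\frac12\,p^{s-k}\sum_{n=2}^{c-1}(pk)^n<\frac12\,p^{s-k}(pk)^c\leq\frac12.\qedhere$$
\end{proof}

\begin{prop}\label{power.prop}
If $G$ has a robust $(d+t)$-tuple and $r\geq2^{t+1}-1$, then $G^r$ has a robust $rd$-tuple.
\end{prop}

\begin{proof}
Order the given tuple so that $g_1,\ldots,g_d$ generate $G$. Index the factors of $G^r$ by $i\in\Z/r$, and define a tuple in $G^r$ indexed by $\Z/r\times\{1,\ldots,d\}$ as follows. Its $i$-th coordinate is $g_b$ at the index $(i,b)$. It is $g_{d+u}^{\varepsilon_{i,u}}$ at the index $(i+2^u-1,1)$ for $1\leq u\leq t$, where $\varepsilon_{i,u}=\pm1$. Let $P_i$ be the set of these $d+t$ indices. At all other indices the $i$-th coordinate is $1$.

The determinant of the images of this tuple in $V^r$ is an affine function of each $\varepsilon_{i,u}$, and it is non-zero when all of them are replaced by $0$. That value is its average over all choices of signs. So for some choice the tuple generates $G^r$.

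The differences $2^u-2^v$, for $u\neq v$ in $\{0,\ldots,t\}$, are distinct modulo $r$. Hence $|P_i\cap P_{i'}|\leq1$ for $i\neq i'$. It follows that a commutator of $n\geq2$ entries with distinct indices in $P_i$ lies in the $i$-th factor. If $j\in P_i$, robustness in $G$ now shows that $\gamma_n$ of the $i$-th factor is contained in the product of $W_{j,n}$ and the centralizer of the $j$-th entry. If $j\notin P_i$, the whole $i$-th factor centralizes that entry. So the tuple is robust.
\end{proof}

\section{Realizations with few ramified primes}

The proofs have three steps. Step I is a combinatorial lemma for selecting one prime from each of several large sets. In Step II we combine it with Proposition \ref{words.prop} to prove Theorems \ref{main.thm} and \ref{bounds.thm}. In Step III we apply it along the derived series to prove Theorem \ref{derived.thm}.

\subsection*{Step I}
Write $[L]=\{1,\ldots,L\}$. For $U\subseteq[k]$, we view a function on $[L]^U$ as a function on $[L]^k$ that depends only on the coordinates in $U$. The next lemma rests on the small discrepancy of a random function on cylinder intersections, a notion taken from \cite{BNS}.

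\begin{lem}\label{select.lem}
For each non-empty $U\subseteq[k]$, let $A_U$ and $B_U$ be finite non-empty sets. Then there are an integer $L$ and functions $\alpha_U:[L]^U\ra A_U$ with the following property.

Let $\beta_U:[L]^U\ra B_U$ be arbitrary functions. For $T\in[L]^k$, let $\Delta_n(T)$ be the list of the values $\alpha_U(T),\beta_U(T)$ with $|U|\leq n$. For each $U$, let $f_U$ be an arbitrary function from the possible lists $\Delta_{|U|-1}$ to $A_U$. Then there is a $T\in[L]^k$ such that
\begin{equation}\label{select.equ}
\alpha_U(T)=f_U(\Delta_{|U|-1}(T))\qquad\text{for all }U.
\end{equation}
\end{lem}

\begin{proof}
A {\it cylinder intersection} in $[L]^U$ is a set $\bigcap_{u\in U}X_u$, where membership in $X_u$ does not depend on the coordinate $u$. There are at most $2^{kL^{|U|-1}}$ such sets. Fix $\epsilon>0$ and choose the values of $\alpha_U$ uniformly and independently. For a given $X\subseteq[L]^U$ and $a\in A_U$, Hoeffding's inequality shows that
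\begin{equation}\label{disc.equ}
|X\cap\alpha_U^{-1}(a)|\geq|X|/|A_U|-\epsilon L^{|U|}
\end{equation}
fails with probability at most $\exp(-2\epsilon^2L^{|U|})$. So for large $L$ we can choose the $\alpha_U$ so that (\ref{disc.equ}) holds for all $U$, all $a$ and all cylinder intersections $X$.

List the sets as $U_1,U_2,\ldots$ in order of non-decreasing size. Let $Y_t\subseteq[L]^k$ be the set on which (\ref{select.equ}) holds for $U_1,\ldots,U_t$, and let $\delta_t$ be its density, so $\delta_0=1$. The set $Y_{t-1}$ is a disjoint union of at most $P=\prod_U|A_U||B_U|$ joint level sets of the functions $\alpha_{U_i},\beta_{U_i}$, $i<t$. On each level set the right side of (\ref{select.equ}) for $U_t$ is constant. No $U_i$ with $i<t$ contains $U_t$. Hence each level set becomes a cylinder intersection in $[L]^{U_t}$ once the coordinates outside $U_t$ are fixed. By (\ref{disc.equ}),
$$\delta_t\geq\delta_{t-1}/|A_{U_t}|-P\epsilon.$$
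If $\epsilon$ is small enough in terms of $k$ and $P$, the last $\delta_t$ is positive.
\end{proof}

\subsection*{Step II}
We use Hall's basic commutators \cite[Chapter 11]{H} in a free group $F$ on an ordered set of letters. Order them by weight, and within each weight lexicographically by their two components. Every element of $F/\gamma_{c+1}(F)$ is uniquely an ordered product $\prod b^{e_b}$ over the basic commutators of weight at most $c$. With this ordering, the basic commutators that involve only a given subset of the letters are the basic commutators on that subset, in the same order.

\begin{lem}\label{magnus.lem}
Let $F=F_I$, with $N_i$ and $D$ as in Proposition \ref{words.prop}, and let $y\in wN_iD$. If a basic commutator $b$ of weight at most $c$ has no repeated letter and does not involve $x_i$, then $b$ has the same exponent in $y$ and in $w$.
\end{lem}

\begin{proof}
Take the ring of non-commutative polynomials over $\Z$ in variables $\xi_s$, $s\in I$. Divide by the monomials that contain $\xi_i$, repeat a variable, or have degree greater than $c$. Map $F$ to the units of this ring by $x_s\mapsto1+\xi_s$. The ideal generated by $\xi_s$ has square zero, so the image of $N_s$ is abelian. Hence the map kills $D$, $N_i$, $\gamma_{c+1}(F)$, and every basic commutator that involves $x_i$ or repeats a letter. Each remaining basic commutator of weight $n$ maps to $1$ plus the corresponding Lie monomial of degree $n$ plus higher terms. These Lie monomials are linearly independent \cite[Chapter 11]{H}. By induction on the weight, the image of an element determines the exponents of the remaining basic commutators.
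\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Let $(g_1,\ldots,g_k)$ be robust, and put $C_j=C_G(g_j)$. Take any $c$ and any odd $m$ with $G\in\mV$. We shall realize $G$ with $k$ primes congruent to $1$ modulo $m$.

Consider the pairs $(j,b)$, where $j\in[k]$ and $b$ is a basic commutator of weight at most $c$ in letters indexed by $[k]$. The {\it support} of $(j,b)$ consists of $j$ and the indices occurring in $b$. Call the pair {\it simple} if $b$ has no repeated letter and does not involve the index $j$. If $b$ has weight $n$, the support has exactly $n+1$ elements when $(j,b)$ is simple, and at most $n$ elements otherwise. This difference in size is what the proof exploits.

Let $A_U$ be the set of functions from the simple pairs with support $U$ to $\Z/m$. Define $B_U$ in the same way, using the pairs that are not simple. Take $L$ and $\alpha_U$ from Lemma \ref{select.lem}, and order $I=[k]\times[L]$ lexicographically. For $T\in[L]^k$, let $b_T\in F_I$ be the basic commutator obtained from $b$ by substituting $x_{(a,T_a)}$ for the $a$-th letter.

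Define words $w_i\in F_I$ as ordered products of basic commutators, as follows. For each simple pair $(j,b)$ with support $U$ and each $T\in[L]^U$, the exponent of $b_T$ in $w_{(j,T_j)}$ is an integer representing $\alpha_U(T)(j,b)$. All other exponents are zero. Proposition \ref{words.prop}, with $S=\emptyset$, identifies $I$ with a set of primes that has Frobenius words $y_i\in w_iN_iD$.

Let $e_{j,b}(T)\in\Z/m$ be the exponent of $b_T$ in $y_{(j,T_j)}$. It depends only on the coordinates of $T$ in the support $U$ of $(j,b)$. If $(j,b)$ is simple, then $e_{j,b}(T)=\alpha_U(T)(j,b)$ by Lemma \ref{magnus.lem}. Otherwise we define $\beta_U(T)(j,b)=e_{j,b}(T)$.

Let $\varphi_T:F_I\ra G$ send $x_{(a,T_a)}$ to $g_a$ for $a\in[k]$, and all other letters to $1$. Then
$$Y_j(T):=\varphi_T(y_{(j,T_j)})=\prod_b b(g_1,\ldots,g_k)^{e_{j,b}(T)}.$$
Since $\gamma_n$ is central modulo $\gamma_{n+1}$, for $1\leq n\leq c$ we have
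\begin{equation}\label{split.equ}
Y_j(T)\equiv P_{j,n}\prod_{\substack{(j,b)\text{ simple}\\ b\text{ of weight }n}}b(g_1,\ldots,g_k)^{e_{j,b}(T)}\pmod{\gamma_{n+1}},
\end{equation}
where $P_{j,n}$ is the ordered product of the other factors of weight at most $n$. All those factors have support of size at most $n$. Thus $P_{j,n}$ is a function of $\Delta_n(T)$.

The commutators displayed in (\ref{split.equ}) generate $W_{j,n}/\gamma_{n+1}$, because a Lie monomial is an integral combination of basic monomials in the same letters with the same multiplicities. If $P_{j,n}\in C_j\gamma_n$, then $P_{j,n}\in C_jW_{j,n}$ by robustness. In that case some values of the displayed exponents put the right side of (\ref{split.equ}) in $C_j\gamma_{n+1}$. Fix such values for each $j$ and each possible list $\Delta_n$, taking the values $0$ if $P_{j,n}\notin C_j\gamma_n$. The displayed exponents, as $j$ varies, are exactly the components of the $\alpha_U(T)$ with $|U|=n+1$. So these choices define functions $f_U$ for $2\leq|U|\leq c+1$. For all other $U$ the set $A_U$ is a point.

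Let $T$ be as in Lemma \ref{select.lem}. If $Y_j(T)\in C_j\gamma_n$, then $P_{j,n}\in C_j\gamma_n$ by (\ref{split.equ}), and hence $Y_j(T)\in C_j\gamma_{n+1}$ by the choice of the $f_U$. By induction on $n$, we get $Y_j(T)\in C_j$ for all $j$. Now restrict the Frobenius words to the $k$ primes $(a,T_a)$ and apply Lemma \ref{koch.lem} to $\varphi_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds.thm}]
The first statement of (1) follows from Theorem \ref{main.thm} and Proposition \ref{code.prop}. For the codes that follow, see \cite{MS}. The parity check code has length $d+1$ and distance $2$. If $d+c-2\leq p+1$, there is a (possibly extended) Reed--Solomon code of length $d+c-2$, dimension $d$ and distance $c-1$. By the Gilbert--Varshamov bound, a code as in (1) exists if
$$\sum_{i=0}^{c-3}\binom{k-1}{i}(p-1)^i<p^{k-d}.$$
The left side is less than $(pk)^c$. For $k=d+\lceil2c\log_p(pcd)\rceil$ we have $k\leq d+2c^2d\leq pc^2d^2$, and so $(pk)^c\leq(pcd)^{2c}\leq p^{k-d}$. This proves (1).

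Part (2) follows from Theorem \ref{main.thm} and Proposition \ref{width.prop}. Part (3) follows from Theorem \ref{main.thm} and Propositions \ref{code.prop} and \ref{power.prop}, with $t=1$ when $c=3$.
\end{proof}

\subsection*{Step III}
Each term of the derived series will cost $d+1$ auxiliary primes. The following lemma ensures that the relations at these primes cause no further cost. Call a subset $J\subseteq S$ {\it regular} for the words $(y_s)$ if the matrix of exponent sums of $x_{h'}$ in $y_h$, for $h,h'\in J$, is invertible modulo $m$.

\begin{lem}\label{hensel.lem}
Let $J$ be regular, let $G\in\mV$ and $K\lhd G$, and let $\varphi:F_S\ra G$ satisfy $\varphi(y_h)\in K$ for all $h\in J$. Then the $\varphi(x_h)$, $h\in J$, can be multiplied by elements of $K$ so that $\varphi(y_h)=1$ for all $h\in J$.
\end{lem}

\begin{proof}
The group $K/[K,G]$ is a $\Z/m$-module that is central in $G/[K,G]$. Multiplying the $\varphi(x_h)$ by elements of $K$ therefore changes the $\varphi(y_h)$, modulo $[K,G]$, by the image of these elements under the matrix of exponent sums. So we can arrange that $\varphi(y_h)\in[K,G]$. Repeat with $[K,G]$ in place of $K$ until the trivial group is reached.
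\end{proof}

\begin{proof}[Proof of Theorem \ref{derived.thm}]
Let $g_1,\ldots,g_d$ generate $G$, and choose an odd $m$ with $G\in\mV$. We claim that for every $r\geq1$ there are a set of primes $S=\{1,\ldots,d\}\sqcup J$ with $|J|=(r-1)(d+1)$, Frobenius words $(y_s)$ for which $J$ is regular, and a homomorphism $\varphi:F_S\ra G$ such that
$$\varphi(x_j)=g_j,\quad\varphi(y_j)\in G^{(r)}\quad(1\leq j\leq d),\qquad\varphi(y_h)=1\quad(h\in J).$$
Here $1,\ldots,d$ are names for primes, and $G^{(r)}$ is the derived series. For $r=\ell$ we have $G^{(r)}\leq Z(G)$, so Lemma \ref{koch.lem} gives $\ram(G)\leq|S|=(d+1)\ell-1$. Since $G^{(r)}\leq\gamma_{2^r}$ and $\gamma_c\leq Z(G)$, we also have $\ell\leq\lceil\log_2c\rceil$. It remains to prove the claim.

For $r=1$, apply Proposition \ref{words.prop} to the empty set of primes, with $d$ new indices and all $w_j=1$. After multiplication by a power of $x_j$, each $y_j$ lies in $[F_S,F_S]$, as required.

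Assume the claim for $r$. Put $K=G^{(r)}$ and $M=K/[K,K]$. Then $M$ is a right module over $\Lambda=(\Z/m)[G]$, and we write the action exponentially. Let $\Lambda_0$ be the augmentation ideal. Put $\omega_a=y_a$ for $1\leq a\leq d$ and $\omega_0=(y_1\cdots y_d)^{-1}$. The elements $v_a=\varphi(\omega_a)\in K$ satisfy
\begin{equation}\label{product.equ}
v_0v_1\cdots v_d=1.
\end{equation}
For each $g\in G$ fix $\widehat g\in F_S$ with $\varphi(\widehat g)=g$. For a letter $x$ and $\kappa\in\Lambda$, represent $\kappa$ as $\sum\kappa_gg$ with $\kappa_g\in\Z$, and let $x^\kappa=\prod_g(\widehat g^{-1}x\widehat g)^{\kappa_g}$, in any fixed order.

Apply Lemma \ref{select.lem} with the index set $\{0,\ldots,d\}$. Take $A_U=\Lambda_0^U$ for $|U|=2$ and $B_U=\Lambda_0$ for $|U|=1$, and let all the other sets be points. Put $I=\{0,\ldots,d\}\times[L]$. For $i=(a,t)$ and $i'=(a',t')$ with $a\neq a'$, let $\kappa(i,i')\in\Lambda_0$ be the $a$-component of the value of $\alpha_{\{a,a'\}}$ at the point with $a$-coordinate $t$ and $a'$-coordinate $t'$. Apply Proposition \ref{words.prop} to the words
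\begin{align*}
w_h&=y_h&&(h\in J),\\
w_j&=y_j\prod_{t\in[L]}x_{(j,t)}^{-1}&&(1\leq j\leq d),\\
w_i&=\omega_a\prod_{i'=(a',t'),\ a'\neq a}x_{i'}^{\kappa(i,i')}&&(i=(a,t)\in I).
\end{align*}
We obtain Frobenius words $y'_s\in w_sD$ for $s\in S$, and $y'_i\in w_iu_iD$ with $u_i\in N_i$ for $i\in I$. Multiplying $y'_i$ by a power of $x_i$, we may assume that $x_i$ has exponent sum $-1$ in $u_i$.

Extend $\varphi$ to $F_{S\cup I}$ by sending the new letters to $1$. Write $u_i=\prod_\nu f_\nu^{-1}x_i^{\varepsilon_\nu}f_\nu$ with $\varepsilon_\nu=\pm1$, and put
$$\eta_i=1+\sum_\nu\varepsilon_\nu\varphi(f_\nu)\in\Lambda_0.$$
Define $\beta_{\{a\}}(t)=\eta_{(a,t)}$. Lemma \ref{select.lem} provides a $T$ such that the indices $i_a=(a,T_a)$ satisfy
$$\kappa(i_a,i_{a'})=\eta_{i_a}\qquad\text{for all }a\neq a'.$$

Let $\varphi_T$ agree with $\varphi$ on $F_S$, send $x_{i_a}$ to $v_a$, and send the other new letters to $1$. Then $\varphi_T\equiv\varphi$ modulo $K$, and $\varphi_T(D)\subseteq[K,K]$. Computing in $M$, we find
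$$\varphi_T(y'_h)=1\quad(h\in J),\qquad\varphi_T(y'_j)=v_jv_j^{-1}=1\quad(1\leq j\leq d).$$
Writing $\eta=\eta_{i_a}$ and using (\ref{product.equ}), we also find in $M$ that
$$\varphi_T(y'_{i_a})=v_a\cdot\prod_{a'\neq a}v_{a'}^{\eta}\cdot v_a^{\eta-1}=(v_0\cdots v_d)^{\eta}=1.$$

Restrict the words to $S'=S\cup\{i_0,\ldots,i_d\}$, and put $J'=J\cup\{i_0,\ldots,i_d\}$. In $y'_h$, for $h\in J$, the old letters keep their exponent sums and the new letters have exponent sum $0$. Modulo $m$, the exponent sum of $x_{i_{a'}}$ in $y'_{i_a}$ is $-1$ if $a=a'$ and $0$ otherwise. So the matrix of $J'$ is block triangular, and $J'$ is regular. Lemma \ref{hensel.lem}, applied to $\varphi_T$ and the normal subgroup $[K,K]$, gives the claim for $r+1$.
\end{proof}

Finally we compare $\mR_p$ with the semiabelian $p$-groups.

\begin{proof}[Proof of Corollary \ref{family.cor}]
Consider the following property of a $p$-group $G$: for every odd $m$, there is an epimorphism $G_\Q\ra G$ unramified outside a set of $d(G)$ primes congruent to $1$ modulo $m$. A group with a robust $d(G)$-tuple has this property, by the proof of Theorem \ref{main.thm}. The property passes to quotients of the same rank.

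It also passes from $G$ to $E=C\wr G$, where $C\neq\{1\}$ is a cyclic $p$-group. Indeed, replace $m$ by an odd multiple and choose $c$ so that $E\in\mV$. Apply Lemma \ref{step.lem} with $x$ a generator of one copy of $C$, with $w=1$, and with $a_q,b_q$ in the complement $G$. This adds one prime, and $d(E)=d(G)+1$. Hence $\ram(G)=d(G)$ for all $G\in\mR_p$.

By \cite{N} and \cite[\S\S2--3]{KNS}, every semiabelian $p$-group is a rank preserving quotient of a product $C_1\wr(C_2\wr\cdots\wr C_r)$ of cyclic $p$-groups. So it lies in $\mR_p$.

To see that the inclusion is strict, let $G$ be a $p$-group of rank $2$ and class $3$ with $\dim V_3=2$. Any sufficiently large finite quotient of the free pro-$p$ group of rank $2$ and class $3$ will do. If $g\notin\Phi(G)$ and $G=\langle g,h\rangle$, then $[h,g,g]$ and $[h,g,h]$ span $V_3$. So $[h,g,g]\neq1$, and the normal closure of $g$ is not abelian. Thus every abelian normal subgroup of $G$ lies in $\Phi(G)$. By \cite{Den}, a non-trivial semiabelian group is the product of an abelian normal subgroup and a proper subgroup. Hence $G$ is not semiabelian, and neither is $G^3$, which maps onto $G$. But $G^3\in\mR_p$ by Propositions \ref{code.prop} and \ref{power.prop}.
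\end{proof}

\end{document}
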